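\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ep}{\epsilon}

\title{A Precise Threshold for Karcher Means and Linearization in the Square Root Velocity Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The square root velocity (SRV) framework of Srivastava et al \cite{SKJJ} replaces an absolutely continuous curve $f:I=[0,1]\to\reals^N$ by the function $q=f'/\sqrt{|f'|}$. Reparametrizations act on these functions by isometries of $L^2$, and dividing by this action produces a metric space $\Sh(I,\reals^N)$ of shapes. Lahiri, Robinson and Klassen \cite{LRK} put this quotient on a rigorous footing, and showed how to compute an optimal matching between two piecewise linear (PL) curves.

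In applications, matching two curves is usually a step towards the statistical analysis of many curves. That analysis runs as follows (see \cite{SK,TWS}):
\begin{itemize}
\item The Karcher mean of the sample, which minimizes the sum of the squared distances to the data, is used to estimate the mean of the population.
\item Each curve is matched to the mean and replaced by its difference from the mean, which is a vector in a Hilbert space.
\item Linear methods such as principal components are applied to these vectors, on the understanding that their distances approximate the distances between the shapes.
\end{itemize}

The basic question about this procedure is when it works. On a finite dimensional Riemannian manifold it is justified for all sufficiently concentrated data. But $\Sh(I,\reals^N)$ is not such a manifold, and curves can be close together in many inequivalent senses.

We determine which sense is the right one. Our goals are (1) to prove that every step of the procedure is valid for curves that are close to a smooth curve in the norm of {\it bending energy}, meaning that their SRV functions are close in $H^1$, and (2) to prove that it fails completely when this norm is weakened, in either smoothness or integrability.

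Earlier work on the foundations of the method has mostly concerned pairs of curves. Bruveris \cite{Bruveris} showed that optimal matchings exist for $C^1$ curves, but not always for Lipschitz curves. Trouv\'e and Younes \cite{TY} studied existence and regularity for a general class of matching problems, and Bauer et al \cite{Bauer} applied their results to all elastic metrics.

Less is known about means. Kurtek et al \cite{KSW} proved consistency when all observations are warped, rescaled and translated copies of a single function. Devilliers et al \cite{DATP} showed that under additive noise the Karcher mean is a biased estimate of such a template; our target, in contrast, is the population Karcher mean itself. Recent statistical work such as \cite{Chabassier} assumes that optimal warps are unique. Le Gouic et al \cite{LPRS} obtain parametric rates for means in Alexandrov spaces from a hypothesis on the extension of geodesics, by way of a ``hugging" inequality. We prove an inequality of that type for the SRV metric, and then deduce the rate as they do. We know of no earlier uniqueness theorem or rate of convergence for Karcher means of general populations in $\Sh(I,\reals^N)$.

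Our negative results draw on the theory of metric embeddings. Khot and Naor \cite{KN} used quotients by codes and lattices to obtain lower bounds for embeddings, including embeddings of edit distance. Andoni et al \cite{ANN} showed that the square root of any finite metric embeds almost isometrically in the 2-Wasserstein space over $\reals^3$. Zolotov \cite{Zolotov} showed that Wasserstein spaces and quotients of Euclidean spaces by finite groups have the same finite subsets, up to arbitrarily small distortion, and called these {\it finite flat spaces}.

The main results are the following:
\begin{itemize}
\item On a small $H^1$ ball around a smooth curve, every population has a unique Karcher mean. The mean of $k$ observations has mean squared error at most $(1+\ep)\sigma^2/k$, where $\sigma^2$ is the population variance. Matching to the mean preserves distances up to a factor $1+\ep$ (Theorem \ref{positive}).
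\item For $N\geq2$, $\alpha<1$ and $p<2$, no ball in $C^\alpha\cap W^{1,p}$ around a smooth curve admits a bi-Lipschitz embedding in Hilbert space. On such a ball, and for every sample size, no estimator of the mean has a better worst-case ratio of loss to optimal loss than the one that returns the first observation (Theorem \ref{negative}).
\item The same failures occur among the PL shapes in any nonempty open subset of $\Sh(I,\reals^N)$, even for $N=1$. Such a set contains almost isometric rescaled copies of all finite flat spaces (Theorem \ref{finitegroups}). It follows that no nontrivial function of the SRV distance is a positive definite kernel.
\end{itemize}

We do not treat closed curves or the quotient by rotations. Also, the counterexamples oscillate a very large number of times, and we make no attempt to optimize this number.

Section 2 fixes notation. Section 3 studies matchings near a smooth curve, and Section 4 proves the positive result. Section 5 associates to each graph a configuration of points that defeats both linearization and estimation. Section 6 realizes these configurations by smooth curves, and Section 7 realizes arbitrary finite quotients by PL functions. Section 8 gives examples and consequences.

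\section{Basic Definitions for Karcher Means in $\Sh(I,\reals^N)$}

We follow the notation of \cite{LRK}, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(I,\reals^N)$. Let $\tilde\Gamma$ be the semigroup of absolutely continuous, weakly increasing surjections $I\to I$. Let $\Gamma$ be the group of those $\gamma\in\tilde\Gamma$ with $\gamma'>0$ a.e. Both act by $q*\gamma=(q\circ\gamma)\sqrt{\gamma'}$, and this action preserves inner products. The closure of $q\Gamma$ is denoted by $[q]$; by \cite[Section 4]{LRK} it contains $q\tilde\Gamma$. The space $\Sh=\Sh(I,\reals^N)$ consists of the classes $[q]$, with distance
$$d(q,w)=\inf_{\gamma\in\Gamma}\|q-w*\gamma\|.$$
We usually write $q$ for $[q]$. The classes of step functions, which are the shapes of PL curves, form a dense subset $\Sh_{st}$.

A curve has length one and is parametrized by arclength exactly when $|q|\equiv1$. In that case $q$ is its unit tangent and $q'$ is its curvature vector. We set $\|z\|_{H^1}=\|z\|+\|z'\|$, and note that $\|z\|_\infty\leq\|z\|_{H^1}$.

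For a probability measure $P$ on $\Sh$ with bounded support, define
$$F_P(y)=\int d(y,q)^2\,dP(q),\qquad \sigma_P^2=\inf_{y\in\Sh}F_P(y).$$
A {\it Karcher mean} of $P$ is a point at which this infimum is attained. To measure how well means can be estimated on a set $\A\subset\Sh$ from $k$ independent observations $X_1,\dots,X_k$, let
$$R_k(\A)=\inf_{\hat m}\ \sup_P\ \frac{\E\,F_P(\hat m(X_1,\dots,X_k))}{\sigma_P^2}.$$
Here $\hat m$ runs over all maps $\A^k\to\Sh$, and $P$ over the finitely supported measures on $\A$ with $\sigma_P>0$. In a Hilbert space, the sample mean makes this ratio equal to $1+1/k$.

We always have $R_k(\A)\leq2$. To see this, fix $y$ and represent each point in the support of $P$ by a function $x$ that is almost optimally matched to $y$. For independent draws, $\E\|x_1-x_2\|^2\leq2\E\|x_1-y\|^2$. Hence $\E F_P(X_1)\leq2\sigma_P^2$, so the estimator $\hat m=X_1$ has ratio at most 2.

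We will compare $\Sh$ with other quotients $H/G$, where $G$ is a group of isometries of a Hilbert space $H$ and $d(x,y)=\inf_g\|x-gy\|$. In any such quotient, the {\it variance} of $x_1,\dots,x_k$ is
\begin{equation}\label{variance}
V(x_1,\dots,x_k)=\inf_y\frac1k\sum_id(x_i,y)^2=\inf_{g_1,\dots,g_k\in G}\frac1{k^2}\sum_{i<j}\|g_ix_i-g_jx_j\|^2 .
\end{equation}
The second equality follows by minimizing over $y$ first. Note that $V(x_1,x_2)=d(x_1,x_2)^2/4$, and that moving each $x_i$ by at most $\eta$ changes $\sqrt V$ by at most $\eta$.

{\bf Definition:} A set $\A\subset\Sh$ {\it represents} a finite family $(x_v)$ in $H/G$ if, for every $K$ and $\ep>0$, there are $c>0$ and points $z_v\in\A$ such that
$$\left|c^{-2}V(z_{v_1},\dots,z_{v_k})-V(x_{v_1},\dots,x_{v_k})\right|\leq\ep$$
for all $k\leq K$ and all $v_1,\dots,v_k$.

\section{Optimal Matching Near a Smooth Curve}

For $z,w\in H^1$, we say that $w$ is {\it horizontal} at $z$ if $z\cdot w'=z'\cdot w$ a.e. This relation is symmetric, it is linear in $w$, and $z$ is horizontal at itself. The next lemma is the reason that $H^1$ is the relevant norm.

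\begin{lemma}\label{basic}
Let $\gamma\in\Gamma$ and $h=\|\sqrt{\gamma'}-1\|$. For $z\in H^1$ we have $\|z*\gamma-z\|\leq5h\|z\|_{H^1}$. If $w$ is horizontal at $z$, then
$$|\langle z,w*\gamma-w\rangle|\leq29h^2\|z\|_{H^1}\|w\|_{H^1}.$$
\end{lemma}

\begin{proof}
By Cauchy-Schwarz, $\|\gamma-\id\|_\infty\leq\|\gamma'-1\|_{L^1}\leq2h$. Define $\omega_z(s)$ to be the integral of $|z'|$ over $I\cap[s-2h,s+2h]$. By Young's inequality, $\|\omega_z\|\leq4h\|z'\|$. The integral of $|z'|$ between $s$ and $\gamma(s)$ is bounded both by $\omega_z(s)$ and by $\omega_z(\gamma(s))$. The first claim now follows from
$$z*\gamma-z=(\sqrt{\gamma'}-1)(z\circ\gamma)+(z\circ\gamma-z).$$

For the second, let $a=\langle z,w*\gamma-w\rangle$ and $b=\langle z*\gamma-z,w\rangle$. Since $\gamma$ preserves inner products, $a+b=-\langle z*\gamma-z,w*\gamma-w\rangle$. Hence $|a+b|\leq25h^2\|z\|_{H^1}\|w\|_{H^1}$. Because $w$ is horizontal at $z$,
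$$z(s)\cdot w(t)-z(t)\cdot w(s)=\int_s^t\big[(z(s)-z(x))\cdot w'(x)-z'(x)\cdot(w(s)-w(x))\big]dx.$$
For $t=\gamma(s)$, this is at most $2\omega_z(s)\omega_w(\gamma(s))$ in absolute value. Multiplying by $\sqrt{\gamma'}$ and integrating gives
$$|a-b|\leq2\langle\omega_z,\omega_w*\gamma\rangle\leq32h^2\|z'\|\|w'\|.$$
Adding the two bounds completes the proof.
\end{proof}

Let $\xi\in C_c^\infty(0,1)$ and $z\in H^1$. The path $t\mapsto z*(\id+t\xi)$ in $L^2$ has derivative $\xi z'+\frac12\xi'z$ at $t=0$. This is clear for smooth $z$, and extends to $H^1$ by Lemma \ref{basic}. So if $y\in L^2$ and the identity maximizes $\langle y,z*\gamma\rangle$ over $\Gamma$, then $y\cdot z$ is absolutely continuous and
\begin{equation}\label{EL}
(y\cdot z)'=2y\cdot z'.
\end{equation}
When $y\in H^1$, this says that $y$ is horizontal at $z$.

\begin{lemma}\label{hug}
Let $\|m\|_{H^1}\leq M$, and suppose that $|m|$ is constant and at least $\frac12$. There are $C,\rho_0>0$, depending only on $M$, such that the following hold whenever $v$ and $v_1$ are horizontal at $m$ and have $H^1$ norms at most $\rho\leq\rho_0$.
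\begin{enumerate}
\item $d(m+v,m+v_1)^2\geq(1-C\rho)\|v-v_1\|^2$.
\item The identity is the unique minimizer of $\|m+v_1-m*\gamma\|$ over $\Gamma$.
\item For every $y\in L^2$, if $\tau(y)=\|y-m\|^2-d(y,m)^2$, then
$$d(y,m+v)^2\geq\|y-m-v\|^2-C\rho\|y-m\|^2-\tau(y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma\in\Gamma$ and let $\Delta=\|m*\gamma-m\|$. Comparing the pointwise norms of $m*\gamma$ and $m$ shows that $\Delta\geq h/2$. So Lemma \ref{basic} holds with $2\Delta$ in place of $h$.

Let $z=v_1-v$, which is horizontal at $m$. Then
\begin{align*}
\|m+v_1-(m+v)*\gamma\|^2&=\|z\|^2+\|(m*\gamma-m)+(v*\gamma-v)\|^2\\
&\qquad-2\langle z,m*\gamma-m\rangle-2\langle z,v*\gamma-v\rangle\\
&\geq\|z\|^2+(1-C\rho)\Delta^2-C\rho\Delta\|z\|.
\end{align*}
This gives (1). If $v=0$, the last term is absent, which gives (2).

For (3), let $z=y-m$. We have $\|y-(m+v)*\gamma\|^2=\|y-m-v\|^2-2\Theta$, where
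$$\Theta=\langle y,m*\gamma-m\rangle+\langle m,v*\gamma-v\rangle+\langle z,v*\gamma-v\rangle.$$
The last two terms add up to at most $C\rho(\Delta^2+\Delta\|z\|)$. The first term is at most $\tau(y)/2$, by the definition of $d$. It also equals $-\Delta^2/2+\langle z,m*\gamma-m\rangle$.

If $\Delta\leq4\|z\|$, we conclude that $2\Theta\leq\tau(y)+C\rho\|z\|^2$, after enlarging $C$. If $\Delta>4\|z\|$, the first term is at most $-\Delta^2/4$, and so $\Theta\leq0$ for small $\rho$. In both cases (3) follows.
\end{proof}

From now on, we fix a smooth function $q_0:I\to\reals^N$ with $|q_0|\equiv1$. To apply Lemma \ref{hug}, we need to construct a mean that is as regular as the data. The existence part of the argument uses concavity, as in the pairwise results of \cite{TY,Bruveris}.

\begin{lemma}\label{exist}
There are $C,r_0>0$, depending only on $q_0$, with the following property. Suppose that $|q_i|\equiv1$ and $\|q_i-q_0\|_{H^1}\leq r$ for $i=1,\dots,n$, where $0<r\leq r_0$. Let $p_i>0$ with $\sum p_i=1$. Then there are $C^1$ diffeomorphisms $\gamma_i\in\Gamma$ such that, if
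$$m=\sum p_i\,q_i*\gamma_i,\qquad v_i=q_i*\gamma_i-m,$$
then $|m|$ is constant, each $v_i$ is horizontal at $m$, $\|m-q_0\|_{H^1}\leq Cr$, and $\|v_i\|_{H^1}\leq Cr$.
\end{lemma}

\begin{proof}
All constants in $O(r)$ terms will depend only on $q_0$.

{\bf Step 1: A maximizer exists.} Let $P=\sum p_i\delta_{q_i}$. The supremum of $\|\sum p_i\,q_i*\gamma_i\|^2$, over either $\Gamma^n$ or $\tilde\Gamma^n$, is $1-\sigma_P^2\geq1-r^2$.

If $F_P(y)\leq4r^2$, then $d(y,q_i)\leq2r$ for some $i$, and hence $d(y,q_i)\leq4r$ for all $i$. Matching the $q_i$ almost optimally to a minimizing sequence for $F_P$, we obtain a maximizing sequence in $\Gamma^n$ along which $\|q_i*\gamma_i-q_j*\gamma_j\|\leq10r$. Since $|q_i*\gamma_i|=\sqrt{\gamma_i'}$, it follows that $\|\gamma_i-\gamma_j\|_\infty\leq20r$. After composing with the inverse of $\sum p_i\gamma_i$, we may assume that $\sum p_i\gamma_i=\id$. Then $\gamma_i$ is $(1/p_i)$-Lipschitz and lies within $20r$ of the identity.

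Pass to a subsequence along which each $\gamma_i$ converges uniformly and each $\gamma_i'$ converges weakly in $L^2$. The functions $T_i=q_i\circ\gamma_i$ converge uniformly, and $|T_i-q_0|=O(r)$, so $T_i\cdot T_j>0$. We have
$$\Big\|\sum p_i\,q_i*\gamma_i\Big\|^2=\sum_{i,j}p_ip_j\int_0^1(T_i\cdot T_j)\sqrt{\gamma_i'\gamma_j'}.$$
For fixed $T_i$, the right side is concave and $L^2$-continuous in the $\gamma_i'$, and hence weakly upper semicontinuous. So the limit, which we again call $(\gamma_i)$, is a maximizer in $\tilde\Gamma^n$.

Set $a_i=\sqrt{\gamma_i'}$ and $m=\sum p_ia_iT_i$. Since $\sum p_ia_i^2=1$, the function $m$ is bounded and nonzero a.e. Its direction $u=m/|m|$ satisfies $|u-T_i|=O(r)$. Moreover, $\gamma_i$ maximizes $\langle m,q_i*\gamma\rangle$ over $\tilde\Gamma$, since a larger value would produce an average of larger norm.

{\bf Step 2: Each $\gamma_i$ lies in $\Gamma$.} Let $\beta=(1-t)\gamma_i+t\,\id$ for small $t>0$. Then
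$$\langle m,q_i*\beta-q_i*\gamma_i\rangle=\int m\cdot(q_i\circ\beta)\,(\sqrt{\beta'}-a_i)+\int m\cdot(q_i\circ\beta-q_i\circ\gamma_i)\,a_i .$$
If $\omega(s)$ is the integral of $|q_i'|$ over $I\cap[s-t,s+t]$, the second integral is bounded in absolute value by $\|m\|\,\|\omega*\gamma_i\|=O(t)$.

In the first integral, $m\cdot(q_i\circ\beta)>0$ a.e., since $\beta$ is within $20r$ of the identity. Also, $\sqrt{\beta'}-a_i$ is at least $-ta_i$ everywhere, and equals $\sqrt t$ where $a_i=0$. If $a_i$ vanished on a set of positive measure, the total would therefore be positive for small $t$. Hence $\gamma_i\in\Gamma$.

We now compose all the $\gamma_i$ with one element of $\Gamma$, chosen so that $|m|$ becomes a constant $\mu$. Then $\mu=\|m\|=1+O(r)$, and we still have $|u-T_i|=O(r)$.

{\bf Step 3: Regularity.} Let $y_i=m*\gamma_i^{-1}$ and $\pi_i=y_i\cdot q_i$. By (\ref{EL}), $\pi_i'=2y_i\cdot q_i'$. The direction of $y_i$ is within $O(r)$ of $q_i$, and $q_i\cdot q_i'=0$. Therefore
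$$\pi_i=(1+O(r))|y_i|,\qquad|\pi_i'|\leq O(r)\,|q_i'|\,\pi_i .$$
By Gronwall's inequality, $\pi_i$ is constant up to a factor $1+O(r)$. Since $\|y_i\|=\mu$, it follows that $\|\pi_i-1\|_{H^1}=O(r)$. The equation $m=y_i*\gamma_i$ gives
\begin{equation}\label{speed}
a_i=\frac{\mu\,(u\cdot T_i)}{\pi_i\circ\gamma_i}.
\end{equation}
Thus $\gamma_i'=1+O(r)$ uniformly. As $q_0$ is smooth, it follows that $T_i-q_0$ and $\pi_i\circ\gamma_i-1$ are $O(r)$ in $H^1$.

Substituting (\ref{speed}) into $\mu u=\sum p_ia_iT_i$, we find that
$$Bu=u,\qquad\text{where}\quad B=\sum_ip_i\frac{T_iT_i^{\top}}{\pi_i\circ\gamma_i}.$$
The symmetric matrix function $B$ is within $O(r)$ of $q_0q_0^\top$ in $H^1$. So $1$ is its top eigenvalue, and its other eigenvalues are $O(r)$. Hence $u$ is the normalized projection of $q_0$ onto the top eigenline of $B$. This is a smooth function of $(B,q_0)$, and it equals $q_0$ when $B=q_0q_0^\top$. It follows that $\|u-q_0\|_{H^1}=O(r)$.

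By (\ref{speed}), we now have $\|a_i-1\|_{H^1}=O(r)$. So $\gamma_i$ is a $C^1$ diffeomorphism, and both $m$ and $q_i*\gamma_i=a_iT_i$ are within $O(r)$ of $q_0$ in $H^1$. Finally, $q_i*\gamma_i$ is optimally matched to $m$, so it is horizontal at $m$ by (\ref{EL}). The same is then true of $v_i$.
\end{proof}

\section{Karcher Means of Curves That Are Close in Bending Energy}

Let $\mathcal B_r\subset\Sh$ be the set of shapes $[q]$ with $|q|\equiv1$ and $\|q-q_0\|_{H^1}\leq r$. This set is compact.

\begin{thm}\label{positive}
For every $0<\ep<1$ there is an $r>0$ such that the following hold for every Borel probability measure $P$ on $\mathcal B_r$.
\begin{enumerate}
\item $P$ has a unique Karcher mean $m$ in $\Sh$. For all $y\in\Sh$,
$$(1-\ep)\,d(y,m)^2\leq F_P(y)-\sigma_P^2\leq d(y,m)^2 .$$
\item For every $k$, the Karcher mean $\hat m_k$ of $k$ independent observations satisfies
$$\E\,d(\hat m_k,m)^2\leq(1+\ep)\frac{\sigma_P^2}k .$$
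In particular, $R_k(\mathcal B_r)\leq1+(1+\ep)/k$.
\item Suppose that $P$ has finite support $q_1,\dots,q_n$, where $|q_i|\equiv1$, and represent $m$ by a function of constant norm. Then each $q_i$ has a unique optimal matching $\gamma_i\in\Gamma$ to $m$, and this is a $C^1$ diffeomorphism. The vectors $v_i=q_i*\gamma_i-m$ satisfy
$$(1-\ep)\|v_i-v_j\|^2\leq d(q_i,q_j)^2\leq\|v_i-v_j\|^2 .$$
\end{enumerate}
\end{thm}

\begin{proof}
First let $P=\sum p_i\delta_{q_i}$, and take $m$ and $v_i$ from Lemma \ref{exist}. Lemma \ref{hug} applies, with $\rho=O(r)$. Let $\sigma^2=\sum p_i\|v_i\|^2$. Since $\sum p_iv_i=0$, averaging part (3) of that lemma gives, for every $y\in L^2$,
$$\sigma^2+(1-C\rho)\|y-m\|^2-\tau(y)\leq F_P(y)\leq\sigma^2+\|y-m\|^2 .$$
Within the class $[y]$ we can choose representatives with $\tau(y)\to0$. This proves (1), with $\sigma_P=\sigma$. Statement (3) follows from parts (1) and (2) of Lemma \ref{hug}.

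For (2), write the observations as $m+w_1,\dots,m+w_k$, where the $w_j$ are drawn independently from the $v_i$. Let $\bar w$ be their average, and let $s^2=\frac1k\sum\|w_j-\bar w\|^2$. By (1), the empirical measure $\hat P$ has a unique mean $\hat m_k$, and
$$F_{\hat P}(\hat m_k)\leq F_{\hat P}(m+\bar w)\leq s^2.$$
If $y=m+z$ represents $\hat m_k$, then Lemma \ref{hug}(3) gives
$$F_{\hat P}(\hat m_k)\geq s^2+\|z-\bar w\|^2-C\rho\|z\|^2-\tau(y).$$
Comparing these and letting $\tau(y)\to0$, we obtain $(1-\sqrt{C\rho})\,d(\hat m_k,m)\leq\|\bar w\|$. Since $\E\|\bar w\|^2=\sigma_P^2/k$, this proves (2).

For general $P$, choose Borel maps $\mathcal B_r\to\mathcal B_r$ with finite range that move each point by at most $1/j$, and let $P_j$ be the images of $P$. Then $|\sqrt{F_{P_j}}-\sqrt{F_P}|\leq1/j$. The means of the $P_j$ have representatives that are bounded in $H^1$, so they lie in a compact set. Any limit point satisfies the inequalities in (1) for $P$, and hence is the unique mean of $P$. The same argument shows that the means of the discretized samples converge to $\hat m_k$. Statement (2) now follows from Fatou's lemma.
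\end{proof}

\section{Preliminaries on Configurations Defined by Graphs}

Let $\G$ be a finite connected graph, with oriented edge set $\mathcal E$ and a root $v_*$. The lattice $Z$ of integer cycles acts on the Euclidean space $\reals^{\mathcal E}$ by translations. To each vertex $v$ we associate the point of $\reals^{\mathcal E}/Z$ consisting of all integer chains with boundary $v-v_*$. We write $V_\G$ for the variance of such points.

An integer chain with boundary $v-w$ is a sum of a path from $w$ to $v$ and cycles, without cancellation. So its squared norm is at least the graph distance from $v$ to $w$, with equality for a shortest path. Hence the {\it squared} distance between the points associated to $v$ and $w$ is their graph distance.

We call $\A\subset\Sh$ {\it universal} if it represents the family of vertices of every finite connected graph.

\begin{lemma}\label{consequences}
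Suppose that $\A$ is universal. Then:
\begin{enumerate}
\item For every finite metric space $(X,\rho)$, a rescaled copy of $(X,\sqrt\rho)$ embeds in $\A$ with distortion arbitrarily close to $1$.
\item $\A$ has no bi-Lipschitz embedding in a Hilbert space.
\item $R_k(\A)=2$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every finite metric is a limit of rescaled integer metrics, and an integer metric is realized by subdividing the edges of a complete graph. This proves (1).

For (2), use 3-regular expanders on $n$ vertices, as in \cite{LLR}. For any map $f$ into a Hilbert space, the average of $\|f(v)-f(w)\|^2$ over all pairs is at most a constant times its average over edges. The average graph distance is at least a constant times $\log n$. So the corresponding subsets of $\A$ require distortion at least a constant times $\sqrt{\log n}$.

For (3), let $n>s>k$. Let $\G$ be the bipartite graph whose vertices are the points $i\in\{1,\dots,n\}$ and the $s$-element subsets $A$, with an edge $(A,i)$ from $A$ to $i$ whenever $i\in A$. Every point of $A$ is at distance 1 from the vertex $A$, so $V_\G(i:i\in A)\leq1$. We claim, on the other hand, that every set $B$ of $b$ points satisfies
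\begin{equation}\label{large}
V_\G(i:i\in B)\geq2-\frac3b-\sqrt{\frac sb}.
\end{equation}

Choose chains $y_i$ with boundary $i-v_*$, for $i\in B$. The coefficients of $y_i-y_j$ add up to zero, so $|y_i-y_j|^2$ is a positive even integer for $i\neq j$. Call $i$ and $j$ {\it close} if it equals 2. In that case $y_i-y_j=(A,i)-(A,j)$ for some $A$.

If $j$ is close to both $i$ and $l$, where $i\neq l$, then
$$y_i-y_l=(A,i)-(A,j)+(A',j)-(A',l).$$
The only edge at $i$ in this chain is $(A,i)$. So $A$ is determined by $i$ and $l$, and there are at most $s$ possibilities for $j$. If $D$ is the average number of points close to a given point, counting such triples and using convexity gives $D(D-1)\leq sb$. Hence $D\leq1+\sqrt{sb}$. Since $\sum_{i<j}|y_i-y_j|^2\geq2b(b-1)-bD$, this proves (\ref{large}).

Now choose $c$ and distinct points $z_i\in\A$ as in the definition of representation, with $K=n$ and small $\ep$. Let $P_A$ be uniform on $\{z_i:i\in A\}$, so that $\sigma^2_{P_A}\leq c^2(1+\ep)$. Choose $A$ uniformly at random, sample $k$ times from $P_A$, and let $T$ be the set of observed indices. Conditionally on the sample, each $i\notin T$ belongs to $A$ with probability $(s-|T|)/(n-|T|)$. Therefore, for any estimator $\hat m$, the conditional expectation of $F_{P_A}(\hat m)$ is at least
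$$\frac{s-|T|}{s}\cdot\frac1{n-|T|}\sum_{i\notin T}d(\hat m,z_i)^2\geq\Big(1-\frac ks\Big)\,c^2\Big(2-\frac3{n-k}-\sqrt{\frac s{n-k}}-\ep\Big).$$
For some $A$, the expectation of $F_{P_A}(\hat m)$ is at least as large as the right side. Letting $\ep\to0$, then $n\to\infty$, and then $s\to\infty$ gives $R_k(\A)\geq2$.
\end{proof}

We next replace the lattice $Z$ by groups that are easier to imitate with reparametrizations. For real 1-periodic functions, let $V^\circ$ denote the variance in the quotient of $L^2(\reals/\mathbb Z)$ by translations of the argument.

\begin{lemma}\label{cyclic}
Given $\G$, $K$ and $\ep>0$, the variances $V_\G$ of all tuples of at most $K$ vertices are approximated to within $\ep$ by
\begin{enumerate}
\item the variances of points $x_v$ in a quotient of $\mathbb C^{\mathcal E}$ by a finite cyclic group of unitary matrices, and also by
\item the variances $V^\circ$ of real trigonometric polynomials $\xi_v$ with mean zero.
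\end{enumerate}
\end{lemma}

\begin{proof}
Choose a spanning tree, and let $y_v$ be the path in it from $v_*$ to $v$. Let $e_1,\dots,e_J$ be the remaining edges. The corresponding fundamental cycles $c_1,\dots,c_J$ form a basis of $Z$, with $c_l(e_j)=\delta_{lj}$.

For large $p$, let $p_1,\dots,p_J$ be the first $J$ primes after $p$. By the prime number theorem, $p_l/p\to1$ as $p\to\infty$. Let $M=\prod p_l$, and let $g$ be the diagonal matrix with entries $\exp(2\pi\ii\sum_lc_l(e)/p_l)$, so that $g^M=1$. Define $x_v(e)=\frac p{2\pi}\exp(2\pi\ii y_v(e)/p)$. By the Chinese remainder theorem, the orbit of $x_v$ consists of the vectors
$$\frac p{2\pi}\exp\Big(\frac{2\pi\ii}p\Big(y_v+\sum_ln_l\frac p{p_l}c_l\Big)\Big),\qquad n_l\in\mathbb Z,\quad|n_l|\leq p_l/2,$$
where the exponential is taken in each coordinate. For fixed $(n_l)$, this vector minus the constant $p/2\pi$ tends to $\ii(y_v+\sum n_lc_l)$. So the upper limit of each variance is at most $V_\G$.

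Conversely, in a minimizer for (\ref{variance}) we may take all $n_l=0$ for the first point. The $e_l$ coordinate of any other point then differs from that of the first by at least $2p|n_l|/(\pi p_l)$. Hence the $n_l$ stay bounded as $p\to\infty$, and the lower limit is at least $V_\G$. This proves (1).

Now fix $p$. Choose distinct integers $f_e>M$ such that the entries of $g$ are $\exp(2\pi\ii f_e/M)$, and let
$$\xi_v(t)=\sqrt2\,\mathrm{Re}\Big(\Lambda e^{2\pi\ii Mt}+\sum_{e\in\mathcal E}x_v(e)e^{2\pi\ii f_et}\Big).$$
Distances between these functions are Euclidean distances between their coefficients. Translation by $1/M$ fixes the first coefficient and acts on the others by $g$. So $V^\circ$ is at most the variance in (1). It follows from the first coefficient that optimal translations differ from each other by multiples of $1/M$, up to errors $O(1/\Lambda)$. Letting $\Lambda\to\infty$ proves (2).
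\end{proof}

\section{Failure Below the Bending Energy}

Suppose that $N\geq2$, and choose a smooth unit vector field $\nu$ with $\nu\cdot q_0=0$. Let $\xi_1,\dots,\xi_k$ be smooth 1-periodic functions with mean zero. Let $\chi$ be a smooth function supported in $[\frac14,\frac34]$, with $\|\chi\|=1$. For $b,\delta>0$, set $\lambda=b\delta$ and define
\begin{equation}\label{ripple}
q_i=(\cos\theta_i)q_0+(\sin\theta_i)\nu,\qquad\theta_i(s)=\delta\chi(s)\xi_i(s/\lambda).
\end{equation}
These are smooth functions with $|q_i|\equiv1$. The next lemma says that, on the scale of one wavelength, the reparametrizations that matter are translations.

\begin{lemma}\label{homog}
There is a constant $C_0$, depending only on $q_0$, such that as $\delta\to0$ with all other data fixed,
$$\sqrt{V^\circ(\xi_1,\dots,\xi_k)}-o(1)\leq\frac{\sqrt{V(q_1,\dots,q_k)}}\delta\leq\sqrt{V^\circ(\xi_1,\dots,\xi_k)}+C_0b+o(1).$$
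\end{lemma}

\begin{proof}
Let $\tau_i\in[0,1]$ be optimal translations for $V^\circ$. Let $\gamma_i(s)=s+\lambda\tau_i$ on $[\frac14,\frac34]$, and extend $\gamma_i$ linearly over the two remaining intervals. By Lemma \ref{basic}, $\|q_0*\gamma_i-q_0\|\leq C_0\lambda$. Also, uniformly in $s$,
$$((q_i-q_0)*\gamma_i)(s)=\delta\chi(s)\xi_i(s/\lambda+\tau_i)\nu(s)+o(\delta).$$
For continuous 1-periodic $f$, we have $\int\chi(s)^2f(s/\lambda)ds\to\int_0^1f$. The upper bound follows.

For the lower bound, choose $\gamma_i\in\Gamma$, with $\gamma_1=\id$, that attain the infimum in (\ref{variance}) to within $\delta^3$. Then $\|\sqrt{\gamma_i'}-1\|\leq\|q_i*\gamma_i-q_1\|=O(\delta)$. So $\eta_i=\gamma_i-\id$ satisfies $\|\eta_i\|_\infty\leq\|\eta_i'\|_{L^1}=O(\delta)$. It follows that the functions $w_i=(q_i\circ\gamma_i-q_0)/\delta$ are uniformly bounded, and that
$$w_i(s)=q_0'(s)\frac{\eta_i(s)}\delta+\chi(s)\,\xi_i\Big(\frac{s+\eta_i(s)}\lambda\Big)\nu(s)+o(1)$$
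uniformly in $s$.

For unit vectors $x,y$ and numbers $a,a'\geq0$, we have $|ax-a'y|^2\geq aa'|x-y|^2$. Since $\sqrt{\gamma_i'\gamma_j'}\to1$ in $L^1$, this gives
\begin{equation}\label{drop}
\delta^{-2}\|q_i*\gamma_i-q_j*\gamma_j\|^2\geq\|w_i-w_j\|^2-o(1).
\end{equation}

Divide $I$ into windows $[s_l,s_l+\lambda]$, discarding a remainder of length less than $\lambda$. Let $e_l$ be the average of $\sum_i|\eta_i'|$ over the $l$th window, so that $\sum_l\lambda e_l=O(\delta)$. On this window, $|\eta_i(s)-\eta_i(s_l)|\leq\lambda e_l$. Therefore
$$w_i(s)=c_{il}+\chi(s_l)\,\xi_i(s/\lambda+\tau_{il})\,\nu(s_l)+O(e_l)+o(1),$$
where $c_{il}=q_0'(s_l)\eta_i(s_l)/\delta$ and $\tau_{il}=\eta_i(s_l)/\lambda$. The error tends to zero in $L^1$. It is uniformly bounded, because the other terms are, so it also tends to zero in $L^2$.

On each window, the constants $c_{il}$ are orthogonal to the oscillating terms, which have mean zero. Hence
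$$\sum_{i<j}\|w_i-w_j\|^2\geq k^2V^\circ(\xi_1,\dots,\xi_k)\sum_l\lambda\chi(s_l)^2-o(1).$$
The last sum tends to 1. Together with (\ref{drop}), this proves the lower bound.
\end{proof}

\begin{thm}\label{negative}
Let $N\geq2$, $0<\alpha<1$, $1\leq p<2$ and $r>0$. Let $\A$ be the set of shapes of smooth functions $q$ with $|q|\equiv1$ and
$$\|q-q_0\|_{C^\alpha}+\|q-q_0\|_{W^{1,p}}\leq r.$$
Then $\A$ is universal. In particular, $\A$ has no bi-Lipschitz embedding in a Hilbert space, and $R_k(\A)=2$ for every $k$.
\end{thm}

\begin{proof}
Given $\G$, $K$ and $\ep$, take the functions $\xi_v$ from Lemma \ref{cyclic}, and define $q_v$ by (\ref{ripple}). Choose $b$ so small that the term $C_0b$ in Lemma \ref{homog} changes the variances by at most $\ep$. This choice does not depend on $\chi$. Uniformly in $s$,
$$|q_v-q_0|=O(\delta),\qquad|q_v'-q_0'|\leq b^{-1}|\chi|\,\|\xi_v'\|_\infty+O(\delta).$$
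Since $p<2$, we can make $\|\chi\|_{L^p}$ as small as we like, while keeping $\|\chi\|=1$, by concentrating $\chi$ on a short interval. Fix $\chi$ so that $b^{-1}\|\chi\|_{L^p}\|\xi_v'\|_\infty<r/2$ for all $v$.

As $\delta\to0$, the functions $q_v-q_0$ tend to zero uniformly and have bounded derivatives. So they tend to zero in $C^\alpha$, and $q_v\in\A$ for small $\delta$. Lemma \ref{homog} now shows that $\A$ represents the vertices of $\G$, with $c=\delta$. The rest follows from Lemma \ref{consequences}.
\end{proof}

Since $C^\alpha\subset H^s$ for $s<\alpha$, Theorem \ref{negative} also applies to every $H^s$ ball with $s<1$. Thus neither the order of differentiability nor the exponent of integrability in Theorem \ref{positive} can be lowered.

\section{Finite Quotients Inside $\Sh_{st}(I,\reals^N)$}

We now allow any $N\geq1$, and show that reparametrizations of PL functions can imitate every finite group. The first ingredient is an almost invariant word. Its construction is in the spirit of the work of Ornstein, Rudolph and Weiss \cite{ORW} on the $\bar f$ metric and group extensions. For a word $W=(g_1,\dots,g_L)$ with letters in a group, write $Wh=(g_1h,\dots,g_Lh)$.

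\begin{lemma}\label{word}
Let $G$ be a finite group and $\eta>0$. There are arbitrarily long words $W$ such that, for every $h\in G$, the words $W$ and $Wh$ have a common subsequence of length at least $(1-\eta)|W|$.
\end{lemma}

\begin{proof}
Let $n=|G|$ and $R\geq2$. Let $a_1,\dots,a_{nR}$ be a list of the elements of $G$, repeated $R$ times in the same order. Suppose that $W$ has the stated property with $\eta_0$ in place of $\eta$. Then any two words $Wa$ and $Wa'$ have a common subsequence of length at least $(1-\eta_0)|W|$. Let $W'$ be the concatenation of $Wa_1,\dots,Wa_{nR}$.

Fix $h$. For each $t\leq n(R-1)$, exactly one $s\in\{0,\dots,n-1\}$ satisfies $a_{t+s}=a_th$. So some $s$ satisfies this for at least a fraction $1/n$ of these $t$. Match the $t$th piece of $W'h$ with the $(t+s)$th piece of $W'$. Equal pieces are matched completely, and the others lose a fraction at most $\eta_0$. Hence $W'$ has the stated property with constant $(1-1/n)\eta_0+1/R$.

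Starting from one letter and $\eta_0=1$, after $j$ steps we obtain a word of length $(nR)^j$ with constant at most $(1-1/n)^j+n/R$. Take $R$ and $j$ large.
\end{proof}

The second ingredient controls all matchings between certain scalar functions. A {\it zigzag} is a function $q=\sum_a\sigma_ar_a\phi_a$ of the following kind. The interval $I$ is divided into consecutive intervals $J_a$, and $\phi_a$ is a unit vector in $L^2$ that is positive a.e.\ on $J_a$ and zero elsewhere. The signs $\sigma_a=\pm1$ alternate, and the {\it heights} $r_a$ are at least $\frac12$. We call the terms of the sum {\it runs}. Note that $\Gamma$ takes a zigzag to a zigzag with the same heights.

Given two zigzags, call a run of one and a run of the other {\it neighbors} if they have the same sign and their intervals overlap in positive length. Call them {\it partners} if, in addition, neither has any other neighbor and their unit vectors have inner product greater than $\frac34$. Partnership is an order-preserving partial bijection.

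\begin{lemma}\label{zigzag}
Let $q$ and $w$ be zigzags, with heights $r_a$ and $s_b$.
\begin{enumerate}
\item The sum of $(r_a-s_b)^2$ over all pairs of partners is at most $\|q-w\|^2$.
\item At most $16\|q-w\|^2$ runs of $q$ and $w$ together have no partner.
\item Suppose that a run of $q$ has partners $b$ in $w$ and $c$ in a third zigzag $z$. If $b$ has a partner in $z$, then this partner is $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_a$ and $\psi_b$ be the unit vectors of $q$ and $w$. Consider the graph in which neighbors are joined. Assign to each of its components the cost $\|\sum r_a\phi_a-\sum s_b\psi_b\|^2$, where the sums are over the runs in that component. Components of the same sign have disjoint supports, and
$$\|q-w\|^2\geq\|q_+-w_+\|^2+\|q_--w_-\|^2.$$
So the total cost is at most $\|q-w\|^2$. An isolated run costs at least $\frac14$. A component with one edge costs
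$$(r_a-s_b)^2+2r_as_b(1-\langle\phi_a,\psi_b\rangle).$$
This proves (1). It also shows that such a component costs at least $\frac18$ if its two runs are not partners.

Suppose that a run has $n\geq2$ neighbors. Then its interval contains the intervals of the $n-1$ runs that lie between these neighbors. Those runs have the opposite sign and are therefore isolated, and each isolated run arises in this way at most once. In a component with at least two edges, every run either has at least two neighbors or is a neighbor of a run that does. Since $n+1\leq3(n-1)$, these components contain at most three times as many runs as there are isolated runs. Statement (2) follows.

In (3), the runs $b$ and $c$ have the same sign. If their intervals did not overlap, their unit vectors would be orthogonal. This contradicts Bessel's inequality, since $2(\frac34)^2>1$. So $c$ is a neighbor of $b$, and the only neighbor of $b$ in $z$ is its partner.
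\end{proof}

\begin{thm}\label{finitegroups}
Let $N\geq1$, let $U\subset\Sh(I,\reals^N)$ be nonempty and open, and let $G\subset O(D)$ be a finite group. For every $K$ and $\ep>0$, there are $c>0$ and a continuous map $\Phi$ from the closed unit ball of $\reals^D$ to $U\cap\Sh_{st}$ such that
$$\left|c^{-2}V(\Phi(x_1),\dots,\Phi(x_k))-V_G(x_1,\dots,x_k)\right|\leq\ep$$
for all $k\leq K$ and all $x_1,\dots,x_k$ in the ball. Here $V_G$ is the variance in $\reals^D/G$.

In particular, $U\cap\Sh_{st}$ is universal. So it has no bi-Lipschitz embedding in a Hilbert space, and $R_k(U\cap\Sh_{st})=2$ for every $k$.
\end{thm}

\begin{proof}
For $w_1,\dots,w_n\in\reals^N$, let $\st(w_1,\dots,w_n)$ be the step function that equals $\sqrt n\,w_a$ on the $a$th of $n$ equal subintervals. This defines a linear isometry into $L^2$. Inserting zeros in the list does not change the shape, because $q\tilde\Gamma\subset[q]$. So if two lists have a common subsequence, the squared distance between their shapes is at most the sum of the squared norms of the remaining entries.

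By density, $U$ contains some $\st(b_1,\dots,b_B)$. We may assume that, for some unit vector $e$, we have $b_a\cdot e\neq0$ for all $a$ and $b_B\cdot e<0$. By adding a trivial coordinate, we may also assume that $\ell=D+1$ is even.

Let $0<\delta\leq1/(2K+2)$. To $x=(x^1,\dots,x^D)$ in the unit ball we associate the {\it block}
$$\beta(x)=\big((-1)^j(1+\delta x^j)e\big)_{j=0}^D,\qquad\text{where }x^0=K+1 .$$
Its first entry will serve as a marker. All its entries have norms in $[\frac12,\frac32]$. Let $(g_1,\dots,g_L)$ be a word from Lemma \ref{word}, with constant $\eta$, and define
$$\Phi(x)=\st\big(b_1,\dots,b_B,\,t\beta(g_1x),\dots,t\beta(g_Lx)\big),\qquad c=t\delta\sqrt L .$$
We will choose $\delta$, $\eta$ and $L$ in that order. We then take $t>0$ so small that $\Phi$ has values in $U$ and $t\leq|b_a\cdot e|$ for all $a$. Fix $x_1,\dots,x_k$, and abbreviate their variance to $V_G$. Note that $V_G\leq1$.

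{\bf Upper bound.} For $h\in G$, the lists defining $\Phi(x)$ and $\Phi(hx)$ agree after deleting at most $\eta L$ blocks from each. Hence
$$d(\Phi(x),\Phi(hx))^2\leq\tfrac92\,\eta L\ell t^2.$$
Choose $h_1,\dots,h_k$ that are optimal for $V_G$. Comparing the lists entry by entry shows that $V(\Phi(h_1x_1),\dots,\Phi(h_kx_k))\leq c^2V_G$. Therefore
\begin{equation}\label{upper}
c^{-1}\sqrt{V(\Phi(x_1),\dots,\Phi(x_k))}\leq\sqrt{V_G}+3\delta^{-1}\sqrt{\eta\ell/2}.
\end{equation}

{\bf Lower bound.} Let $\gamma_1,\dots,\gamma_k\in\Gamma$, and set $q_i=t^{-1}(\Phi(x_i)*\gamma_i)\cdot e$. Each $q_i$ is a zigzag. It consists of at most $B$ initial runs, coming from the $b_a$, followed by $L$ blocks of $\ell$ runs each. Let $S=\sum_{i<j}\|q_i-q_j\|^2$. Projection onto $e$ does not increase norms, so it suffices to bound $S$ from below. We may assume that $S\leq k^2\delta^2L$, since otherwise (\ref{lower}) below is immediate.

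Call a block of $q_1$ {\it good} if it has these three properties:
\begin{itemize}
\item Each of its runs has a partner in every $q_i$ with $i\geq2$.
\item For each $i$, these partners are consecutive runs of $q_i$, and none of them is an initial run.
\item For $2\leq i<j$, each of these partners in $q_i$ has a partner in $q_j$.
\end{itemize}
If two consecutive runs have partners that are not consecutive, the runs between those partners have no partner. So each block that is not good can be charged either to an initial run, or to a run that has no partner for some pair $(i,j)$. Different blocks are charged to different items. By Lemma \ref{zigzag}(2), at most $16S+kB$ blocks are not good.

A good block determines $\ell$ consecutive runs in each $q_i$; let $\rho_i\in\reals^\ell$ list their heights. By Lemma \ref{zigzag}(3), corresponding runs of $q_i$ and $q_j$ are partners. By Lemma \ref{zigzag}(1), $S$ is therefore at least the sum of $\sum_{i<j}|\rho_i-\rho_j|^2$ over the good blocks. For each good block there are two cases.

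If some $\rho_i$ does not begin with a marker, then the first entries of $\rho_i$ and $\rho_1$ differ by at least $\delta K$. So the block contributes at least $\delta^2K^2\geq\delta^2k^2V_G$.

Otherwise, each $\rho_i$ lists the heights of a whole block $\beta(h_ix_i)$, for some $h_i\in G$. The contribution is then $\delta^2\sum_{i<j}|h_ix_i-h_jx_j|^2$, which is again at least $\delta^2k^2V_G$.

Combining the cases with the count of good blocks, we obtain
\begin{equation}\label{lower}
\frac S{k^2\delta^2L}\geq V_G-16K^2\delta^2-\frac{KB}L .
\end{equation}
By (\ref{variance}), the right side is a lower bound for $c^{-2}V(\Phi(x_1),\dots,\Phi(x_k))$.

Now choose $\delta$ small, then $\eta$ small, and then $L$ large. The estimates (\ref{upper}) and (\ref{lower}) prove the first statement. The second follows from Lemma \ref{cyclic}(1), after rescaling the points $x_v$ into the unit ball, and from Lemma \ref{consequences}.
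\end{proof}

\section{Examples and Consequences}

The uniform measures on $n$ points of $\reals^D$, with the 2-Wasserstein distance, form a rescaled copy of the quotient of $\reals^{Dn}$ by the symmetric group. As $n$ varies, these measures are dense in Wasserstein space. So Theorem \ref{finitegroups} shows that aligning real-valued functions of one variable is, in a metric sense, at least as complicated as optimal transport in any dimension.

\begin{corollary}
Every finite subset of the 2-Wasserstein space over any $\reals^D$, and hence every finite flat space in the sense of \cite{Zolotov}, embeds with distortion arbitrarily close to $1$ in $\Sh_{st}(I,\reals)$. After rescaling, the image can be placed in any given nonempty open set.
\end{corollary}

For a large class of metrics, the approximation can be removed.

\begin{corollary}\label{exact}
Let $(X,\rho)$ be a finite metric space such that $\rho(x,z)^2<\rho(x,y)^2+\rho(y,z)^2$ for all distinct $x,y,z$. Then $X$ embeds isometrically in $\Sh_{st}(I,\reals^N)$, for every $N\geq1$. In particular, this holds whenever the ratio of the largest distance to the smallest is less than $\sqrt2$.
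\end{corollary}

\begin{proof}
Regard $\rho^2$ as a point of $\reals^n$, where $n=\binom{|X|}2$. It lies in the interior of the cone of metrics on $X$. By Lemma \ref{cyclic}(1) and the proof of Lemma \ref{consequences}(1), every metric is a limit of arrays of squared distances in quotients of Euclidean spaces by finite linear groups. So $\rho^2$ lies in the interior of a simplex $\Sigma$ whose vertices $A_0,\dots,A_n$ are such arrays. Suppose that $A_l$ is realized by points $(y_x^l)_{x\in X}$.

Then $A=\sum\lambda_lA_l\in\Sigma$ is realized by the points $(\sqrt{\lambda_l}\,y^l_x)_{l=0}^n$ in the product of these quotients, and these points depend continuously on $A$. Rescale them into the unit ball, apply the map $\Phi$ of Theorem \ref{finitegroups}, and multiply the resulting step functions by a constant to restore the scale. Their squared distances define a continuous map $\Psi:\Sigma\to\reals^n$, which can be made as close as we like to the identity.

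The map $A\mapsto A-\Psi(A)+\rho^2$ then sends $\Sigma$ into itself. By Brouwer's theorem it has a fixed point, and at this point $\Psi(A)=\rho^2$.
\end{proof}

The constant $\sqrt2$ cannot be increased. Indeed, if $k$ shapes are at distance 1 from a common shape and at distance $b$ from each other, then (\ref{variance}) gives $b^2\leq2k/(k-1)$.

Finally, one might hope to avoid linearization by using a kernel such as $\exp(-\lambda d^2)$. Feragen et al \cite{FLH} showed that on a curved geodesic space this kernel fails to be positive definite for some $\lambda$. For the SRV distance it fails for every $\lambda>0$, and no other choice of function helps.

\begin{corollary}
Let $\varphi:[0,\infty)\to\reals$. If $\varphi(d(q,w))$ is a positive semidefinite kernel on $\Sh_{st}(I,\reals^N)$, then $\varphi$ is constant on $(0,\infty)$.
\end{corollary}

\begin{proof}
Let $a,b>0$ with $1/\sqrt2<a/b<\sqrt2$. By Corollary \ref{exact}, there are two groups of $n$ shapes with distance $a$ within each group and distance $b$ between the groups. Testing the kernel on the vector that equals $1$ on the first group and $-1$ on the second gives
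$$\varphi(0)+(n-1)\varphi(a)-n\varphi(b)\geq0.$$
Letting $n\to\infty$, we obtain $\varphi(a)\geq\varphi(b)$. By symmetry, $\varphi(a)=\varphi(b)$. So $\varphi$ is locally constant on $(0,\infty)$, and hence constant there.
\end{proof}

\end{document}
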